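\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EM}{E^{\mathrm{M}}}
\newcommand{\ES}{E^{\mathrm{S}}}
\newcommand{\EHF}{E^{\mathrm{HF}}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\renewcommand{\epsilon}{\varepsilon}

\title[Failure of the M\"uller lower bound]{Failure of the M\"uller lower bound for three or more electrons}
\author{Claude}
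\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture that the ground state energy of the M\"uller density-matrix functional lies below the Schr\"odinger energy of every molecule. The inequality is known for one and two electrons. We show that it fails for every $N\geq 3$, by an arbitrarily large amount, even if all nuclei are protons. For $N=4$ it already fails for two identical, highly charged nuclei. The main tool is a lower bound on the M\"uller energy, obtained from a local exclusion principle on Neumann boxes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

The M\"uller functional approximates the energy of a system of electrons in terms of its one-body density matrix. Its minimum is never larger than the Hartree-Fock energy. Computations suggest that it also stays below the true ground state energy, so that the two theories would bracket the latter. In this paper we show that this is not so as soon as there are three electrons. We have two aims:
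\begin{enumerate}
\item We answer a question left open by Frank, Lieb, Seiringer and Siedentop~\cite[Section~V]{FLSS-07}. They proved the lower bound for two electrons and arbitrary nuclei. The general case is recorded as a conjecture in~\cite{Siedentop-22}. We show that the two-electron theorem is optimal.
\item We apply to a density-matrix functional a box method resembling the one that Girardot and Rougerie~\cite{GirRou-23} used to prove a Lieb-Thirring inequality for extended anyons. It bounds the M\"uller energy from below by a sum of two-body energies, one per box, in which the other boxes appear only through an external field. The Schr\"odinger energy has no such property, and this produces the counterexamples.
\end{enumerate}
We first define the three energies involved and review what is known about their order.

\subsection{The M\"uller functional}

Consider $N$ electrons with two spin states in a real external potential $V\in L^2(\R^3)+L^\infty(\R^3)$. It will be useful to keep a coupling constant $\lambda>0$ in front of their repulsion. The Schr\"odinger energy $\ES$ is the bottom of the spectrum of
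\begin{equation}\label{eq:ham}
\sum_{i=1}^N\left(-\Delta_{x_i}+V(x_i)\right)+\lambda\sum_{1\leq i<j\leq N}\frac{1}{|x_i-x_j|}
\end{equation}
on $\bigwedge^N L^2(\R^3;\mathbb{C}^2)$. The Hartree-Fock energy $\EHF$ is the infimum of the expectation of~\eqref{eq:ham} over Slater determinants.

A density matrix is an operator $0\leq\gamma\leq 1$ on $L^2(\R^3;\mathbb{C}^2)$ with $\Tr\gamma=N$ and $\Tr(-\Delta)\gamma<\infty$. We write $\rho_\gamma$ for its density, summed over spins, and
$$\cD(f,g):=\iint_{\R^6}\frac{\overline{f(x)}\,g(y)}{|x-y|}\dd x\dd y$$
for the Coulomb form, which is positive definite. The M\"uller functional~\cite{Muller-84,BuiBae-02} is
\begin{equation}\label{eq:muller}
\mathcal{E}^{\mathrm{M}}[\gamma]:=\Tr(-\Delta+V)\gamma+\frac{\lambda}{2}\cD(\rho_\gamma,\rho_\gamma)-\frac{\lambda}{2}\sum_{s,s'}\iint_{\R^6}\frac{|\gamma^{1/2}(x,s;y,s')|^2}{|x-y|}\dd x\dd y,
\end{equation}
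where $\gamma^{1/2}$ is the operator square root. We denote by $\EM$ its infimum over density matrices. On projections~\eqref{eq:muller} is the Hartree-Fock functional, so that $\EM\leq\EHF$.

By a \emph{molecule} we mean the choice
$$\lambda=1,\qquad V(x)=-\sum_{j=1}^K\frac{Z_j}{|x-R_j|},$$
with charges $Z_j>0$ at distinct points $R_j$. The repulsion between nuclei adds the same constant to the three energies, and we omit it.

\subsection{Known comparisons with the Schr\"odinger energy}

For $N=1$ one has $\EM\leq\EHF=\ES$. The next case is treated in~\cite[Section~V]{FLSS-07}, see also~\cite{BlaGraVar-12}.

\begin{theorem}[\textbf{M\"uller lower bound for two electrons}]\mbox{}\label{thm:two}\\
If $N=2$, every molecule satisfies $\EM\leq\ES$.
\end{theorem}

The proof rests on a comparison of the two interaction energies which is specific to $N=2$ (compare~\cite{Seiringer-07}). As pointed out in~\cite{FLSS-07}, the breakdown of that argument for $N>2$ does not decide the order of the two ground state energies. For heavy neutral atoms, $\EM$ and $\ES$ agree up to $o(Z^{5/3})$~\cite{Siedentop-09}, but the sign of the difference is not known. To our knowledge, the validity of $\EM\leq \ES$ for all molecules had not been decided for any $N\geq3$.

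\subsection{Main theorems}

Our first result covers all the remaining particle numbers.

\begin{theorem}[\textbf{Failure of the M\"uller lower bound}]\mbox{}\label{thm:main}\\
There is a universal constant $c>0$ with the following property. Let $N\geq3$ and $\epsilon>0$. For every sufficiently large integer $K$ there is a molecule with $K$ nuclei, all of charge $Z_j=1$, such that
\begin{equation}\label{eq:main1}
\EM-\ES\geq c\,N(N-2)(\log K)^2
\end{equation}
and
\begin{equation}\label{eq:main2}
\EHF-\EM\leq\left(\frac{1}{N-1}+\epsilon\right)\left(\EHF-\ES\right).
\end{equation}
\end{theorem}

Hence $\EM\leq\ES$ holds for all molecules if and only if $N\leq2$. By~\eqref{eq:main1} the inequality cannot be repaired by a constant depending on $N$. By~\eqref{eq:main2} it cannot be repaired by multiplying the M\"uller correlation energy $\EHF-\EM$ by a constant independent of $N$.

The nuclei in Theorem~\ref{thm:main} form a rather special pattern. With four electrons no such pattern is needed.

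\begin{theorem}[\textbf{A diatomic counterexample}]\mbox{}\label{thm:diatomic}\\
There are constants $c,C>0$ such that the following holds. Let $N=4$ and consider two nuclei of the same charge $Z\geq C$, at a distance $r$ with
$$C\log Z\leq Zr\leq cZ^{1/6}.$$
Then $\EM-\ES\geq c\,(Zr)^{-6}$.
\end{theorem}

Both families are highly ionized. We do not settle the question for a single nucleus, nor for neutral molecules.

\subsection{Strategy of proof}

The main task is a lower bound on $\EM$ which is accurate to second order in $\lambda$. We use the local approach to exclusion principles, which goes back to~\cite{DysLen-67} and was developed for anyons in~\cite{LunSol-13,LunSei-18}. In~\cite{GirRou-23} it is applied to particles which feel each other across the walls of the boxes. There the energy is split over Neumann boxes and the particles outside a given box are regarded as the source of an external field. The energy in the box is then bounded either by counting low one-body modes or by passing to a two-body problem. Our argument has similar ingredients:
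\begin{enumerate}
\item \textbf{A local exclusion principle.} Each box has a single low mode, which holds at most two electrons. This is our only use of the constraint $\gamma\leq1$, and it fixes the number of electrons in each box.
\item \textbf{The removal of the other boxes.} Up to a mean field, the M\"uller energy is bounded below by a sum of two-body energies, each involving a single box.
\item \textbf{A local uncertainty principle.} It controls the Coulomb singularity in a box, uniformly in the position of the second particle, and makes the two-body problems perturbative.
\end{enumerate}
The covering lemma used in~\cite{GirRou-23} is not needed here, because we place the nuclei so that suitable boxes are given from the start.

To each pair of boxes $k,l$ we attach a second-order coefficient $S_{kl}\geq0$. If electron $i$ occupies box $k(i)$, our estimates give, up to small errors,
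\begin{equation}\label{eq:heuristic}
\EM-\ES\gtrsim\lambda^2\left(\sum_{i<j}S_{k(i)k(j)}-\frac12\sum_{i}S_{k(i)k(i)}\right).
\end{equation}
For two electrons in one box the right side vanishes, in agreement with Theorem~\ref{thm:two}. For two boxes with two electrons each it equals $4\lambda^2S_{12}$. This is a van der Waals energy, and it leads to Theorem~\ref{thm:diatomic}. For thin parallel wires all the $S_{kl}$ are nearly equal. The first sum in~\eqref{eq:heuristic} then has $N(N-1)/2$ terms while the second counts for $N/2$, which leads to Theorem~\ref{thm:main}.

\begin{remark}[Other borrowed ideas]\mbox{}\\
Regarding $\gamma^{1/2}$ as a two-particle wave function with an attractive interaction is an idea from~\cite{FLSS-07}. Lemma~\ref{lem:remove} is a reflection positivity argument in the style of~\cite{KenLieSha-88,Lieb-89}. Our lower bound on $S_{12}$ for two nuclei uses correlated dipoles, as in~\cite{LieThi-86}. The treatment of dispersion forces by density-matrix functionals has been discussed in quantum chemistry, see for instance~\cite{CioPer-02}. That the Coulomb potential acts like a contact interaction in a thin tube is familiar from atoms in strong magnetic fields~\cite{BauSolYng-00}. \hfill$\diamond$
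\end{remark}

Section~\ref{sec:reduction} states the local estimates and derives both main theorems from them. The lower bound is proved in Section~\ref{sec:local}, the upper bounds in Section~\ref{sec:upper}, and the wires are built in Section~\ref{sec:wires}. The dependencies are
\begin{equation}\label{eq:structure}
\begin{gathered}
\mbox{Sections~\ref{sec:local} and~\ref{sec:upper}}\Rightarrow\mbox{Theorems~\ref{thm:lower} and~\ref{thm:upper}}\Rightarrow\mbox{Theorem~\ref{thm:diatomic}},\\
\mbox{Theorems~\ref{thm:lower} and~\ref{thm:upper}, Proposition~\ref{pro:wires}}\Rightarrow\mbox{Theorem~\ref{thm:main}}.
\end{gathered}
\end{equation}
From now on $c$ and $C$ denote positive constants which may change from line to line and, unless stated otherwise, depend only on $N$.

\section{Reduction to local estimates}\label{sec:reduction}

We shall work with a small coupling $\lambda$ and return to molecules by scaling. Suppose that $V=V_\infty-\sum_jz_j|x-R_j|^{-1}$ with a constant $V_\infty$. The change of variables $x'=\lambda x$ shows that each of our three energies satisfies
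\begin{equation}\label{eq:scaling}
E=NV_\infty+\lambda^2E_{\mathrm{mol}},
\end{equation}
where $E_{\mathrm{mol}}$ is the corresponding energy of the molecule with charges $z_j/\lambda$ at the points $\lambda R_j$.

\subsection{Boxes with a single low mode}

Let $m=\lceil N/2\rceil$. We assign electron $i$ to the box $k(i)=\lceil i/2\rceil$ and denote by $n_k$ the number of electrons assigned to box $k$. Thus $n_k=2$, except that $n_m=1$ when $N$ is odd.

Let $\Omega_0,\Omega_1,\ldots,\Omega_m$ be disjoint open sets which cover $\R^3$ up to a null set. Each is the interior of a finite union of closed rectangular parallelepipeds, possibly unbounded. The exterior region $\Omega_0$ may be empty. Let $h_k$ be the Neumann realization of $-\Delta+V$ on $\Omega_k$, with form domain $H^1(\Omega_k)$. All expectation values are understood as quadratic forms. We make the following assumptions.

\begin{itemize}
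\item[(B1)] \emph{One low mode.} For $1\leq k\leq m$ the bottom of the spectrum of $h_k$ is a simple eigenvalue $e_k$, with a real normalized eigenfunction $u_k$. The rest of the spectrum lies above $e_k+1/10$. Moreover $h_0\geq e_0+1/10$, where $e_0:=e_m$.
\item[(B2)] \emph{Local uncertainty.} There is $\Lambda\geq1$ such that, for $0\leq k\leq m$, $y\in\R^3$ and $f\in H^1(\Omega_k)$,
$$\int_{\Omega_k}\frac{|f(x)|^2}{|x-y|^2}\dd x\leq\Lambda^2\langle f,(h_k-e_k+1)f\rangle.$$
\item[(B3)] \emph{Barriers.} There are $\ell>0$ and $b\geq1/10$ such that, for $1\leq k\leq m$,
$$\langle f,(h_k-e_k)f\rangle\geq b\norm{f}^2$$
for all $f\in H^1(\Omega_k)$ which vanish where $\dist(x,\partial\Omega_k)\geq\ell$.
\end{itemize}
The spread of the levels and the tunneling through the barriers are measured by
$$\tau:=\max_k|e_k-e_m|,\qquad\zeta:=(1+\ell^{-2})\,e^{-\ell\sqrt b/2}.$$

For $1\leq k\leq m$ let $p_k=|u_k\rangle\langle u_k|$ and $q_k=1-p_k$ on $L^2(\Omega_k)$. We extend $u_k$ by zero and define
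$$\sigma:=\sum_{k=1}^mn_ku_k^2,\qquad\varphi_k:=u_k^2*|\cdot|^{-1},\qquad\Phi:=\sigma*|\cdot|^{-1},\qquad F_k:=\Phi-\varphi_k\geq0.$$
Thus $F_k$ is the mean field of the $N-1$ other electrons, as seen by an electron in box $k$. The first- and second-order coefficients are
\begin{align}
J_{kl}&:=\cD(u_k^2,u_l^2),\qquad\qquad\Sigma_k:=\norm{(h_k-e_k)^{-1/2}q_kF_ku_k}^2,\nonumber\\
S_{kl}&:=\norm{h_{kl}^{-1/2}(q_k\otimes q_l)\frac{u_k\otimes u_l}{|x-y|}}^2=\sup_f\frac{\left|\left\langle f,|x-y|^{-1}u_k\otimes u_l\right\rangle\right|^2}{\langle f,h_{kl}f\rangle}.\label{eq:S}
\end{align}
Here $h_{kl}:=(h_k-e_k)\otimes1+1\otimes(h_l-e_l)$, and the supremum is over non-zero $f\in H^1(\Omega_k\times\Omega_l)$ in the range of $q_k\otimes q_l$. By (B1), (B2) and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:apriori}
0\leq\varphi_k\leq\Lambda,\qquad J_{kl}\leq\Lambda,\qquad\Sigma_k+S_{kl}\leq C\Lambda^2.
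\end{equation}
All three energies will be compared with
\begin{equation}\label{eq:star}
E_\star:=\sum_{i=1}^Ne_{k(i)}+\lambda\sum_{i<j}J_{k(i)k(j)}-\lambda^2\sum_{i=1}^N\Sigma_{k(i)}.
\end{equation}

\begin{theorem}[\textbf{Local lower bound on the M\"uller energy}]\mbox{}\label{thm:lower}\\
There are $c_0,C>0$, depending only on $N$, such that the following holds. Assume \textup{(B1)}, \textup{(B2)} and $\tau+\lambda\Lambda\leq c_0$. If $N$ is odd, assume also that
\begin{equation}\label{eq:order}
\lambda\Lambda\leq c_0(e_m-e_k)\quad\mbox{for }1\leq k<m.
\end{equation}
Then
$$\EM\geq E_\star-\frac{\lambda^2}{2}\sum_{i=1}^NS_{k(i)k(i)}-C\lambda^2\Lambda^2(\tau+\lambda\Lambda).$$
\end{theorem}

\begin{theorem}[\textbf{Upper bounds}]\mbox{}\label{thm:upper}\\
There are $c_0,C>0$, depending only on $N$, such that under \textup{(B1)--(B3)} and $\lambda\Lambda+\zeta\leq c_0$,
\begin{align}
\ES&\leq E_\star-\lambda^2\sum_{i<j}S_{k(i)k(j)}+C(\lambda^3\Lambda^3+\zeta),\label{eq:upS}\\
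\EHF&\leq E_\star+C(\lambda^3\Lambda^3+\zeta).\label{eq:upHF}
\end{align}
\end{theorem}

\subsection{Two nuclei}

\begin{proof}[Proof of Theorem~\ref{thm:diatomic}, last implication in the first line of~\eqref{eq:structure}]\mbox{}\\
Let $\lambda=1/Z$ and $R=Zr/2$. By~\eqref{eq:scaling} it suffices to study
$$V(x)=-\frac1{|x-R_1|}-\frac1{|x-R_2|},\qquad R_1=-R_2=(R,0,0).$$
We take $\Omega_1=\{x_1>0\}$, $\Omega_2=\{x_1<0\}$ and $\Omega_0=\emptyset$. By symmetry $\tau=0$.

\medskip
\noindent\textbf{Step 1, the assumptions.} The hydrogen operator $-\Delta-|x-R_1|^{-1}$ has a ground state $u_{\mathrm H}$ of energy $-1/4$, and the rest of its spectrum lies above $-1/16$. Let $\chi^2+\widetilde\chi^2=1$ be a smooth partition of unity at scale $R$, with $\chi=1$ on $B(R_1,R/2)$ and $\chi=0$ outside $B(R_1,R)$. The IMS formula gives
$$h_1\geq-\frac1{16}-\frac3{16}|\chi u_{\mathrm H}\rangle\langle\chi u_{\mathrm H}|-\frac CR.$$
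Using also $\chi u_{\mathrm H}$ as a trial function, we find that $e_1\to-1/4$ and $\norm{u_1-u_{\mathrm H}}\to0$ as $R\to\infty$, and that (B1) holds for large $R$. Hardy's inequality, applied after an even reflection, gives (B2) with $\Lambda\leq C$. At distance less than $R/2$ from the plane $x_1=0$ we have $V\geq-3/R$. Hence (B3) holds with $\ell=R/2$ and $b=1/10$, and $\zeta\leq Ce^{-cR}$.

\medskip
\noindent\textbf{Step 2, the coefficient $S_{12}$.} Let $g_k(x)=x_2(1-|x-R_k|)_+$. The ground state $u_k$ is even in $x_2$, so that $g_ku_k$ is orthogonal to $u_k$. Also
$$\langle g_ku_k,(h_k-e_k)g_ku_k\rangle=\int|\nabla g_k|^2u_k^2\leq C.$$
Taking $f=g_1u_1\otimes g_2u_2$ in~\eqref{eq:S} gives $S_{12}\geq c\,\cD(g_1u_1^2,g_2u_2^2)^2$. The densities $g_ku_k^2$ have total charge zero and live in unit balls whose centers are $2R$ apart. Both have dipole moment $(0,d,0)$, where $d=\int x_2g_1u_1^2\geq c$ by Step~1. A Taylor expansion of the Coulomb kernel yields
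$$\cD(g_1u_1^2,g_2u_2^2)=\frac{d^2}{(2R)^3}+O(R^{-4}),$$
and therefore $S_{12}\geq cR^{-6}$.

\medskip
\noindent\textbf{Step 3, conclusion.} We subtract~\eqref{eq:upS} from the bound of Theorem~\ref{thm:lower}. The terms $S_{11}$ and $S_{22}$ cancel and $4S_{12}$ remains. By~\eqref{eq:scaling}, the molecule satisfies
$$\EM-\ES\geq cR^{-6}-\frac CZ-CZ^2e^{-cR}.$$
With a suitable choice of the constants in the statement, the last two terms add up to at most half of the first.
\end{proof}

\subsection{Thin wires}

The following is proved in Section~\ref{sec:wires}.

\begin{proposition}[\textbf{Wires made of protons}]\mbox{}\label{pro:wires}\\
Let $N\geq3$, let $K$ be a large integer and set $w=K^{-1/50}$. There are a coupling $w^{50}\leq\lambda\leq Cw^{40}$, a potential
$$V(x)=V_\infty-\lambda\sum_{j=1}^K\frac1{|x-R_j|}$$
with distinct points $R_j$, and sets $\Omega_0,\ldots,\Omega_m$, such that \textup{(B1)--(B3)} hold with
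$$\Lambda\leq\frac Cw,\qquad\zeta\leq Cw^{-2}e^{-c(\log w)^2},\qquad\frac{w^3}2\leq e_m-e_k\leq Cw^3\quad(1\leq k<m).$$
Moreover there is a number $S\geq c_1(\log w)^2$, with $c_1>0$ universal, such that
$$S_{kl}=S(1+o(1))\quad\mbox{for all }1\leq k,l\leq m$$
as $K\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second line of~\eqref{eq:structure}]\mbox{}\\
For large $K$ the system of Proposition~\ref{pro:wires} meets the assumptions of Theorems~\ref{thm:lower} and~\ref{thm:upper}, including~\eqref{eq:order}. All their error terms are $o(\lambda^2)$. By~\eqref{eq:scaling} the system is equivalent to a molecule with $K$ nuclei of unit charge, for which we obtain
$$\EM-\ES\geq\left(\frac{N(N-2)}2-o(1)\right)S,\qquad\EHF-\EM\leq\left(\frac N2+o(1)\right)S.$$
The first inequality gives~\eqref{eq:main1}. Together they give
$$(N-2-o(1))\,(\EHF-\EM)\leq\EM-\ES.$$
Adding $\EHF-\EM$ to both sides proves~\eqref{eq:main2}.
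\end{proof}

\section{Local exclusion principle for the M\"uller functional}\label{sec:local}

In this section we prove Theorem~\ref{thm:lower}. Let $\mu\in\R$ and $t_1,\ldots,t_m\geq0$ be parameters, to be fixed at the end. We set
$$A_k:=h_k+\lambda\Phi+t_kp_k-\mu\quad(1\leq k\leq m),\qquad A_0:=h_0+\lambda\Phi-\mu.$$
These operators commute with complex conjugation. For $\psi\in H^1(\Omega_k\times\Omega_l)$ we define the two-body form
$$\cQ_{kl}[\psi]:=\left\langle\psi,\left(A_k\otimes1+1\otimes A_l-\frac\lambda{|x-y|}\right)\psi\right\rangle.$$

\subsection{Splitting the energy over boxes}

\begin{lemma}[\textbf{Local exclusion}]\mbox{}\label{lem:split}\\
Assume that $t_m=0$ if $N$ is odd. Let $\gamma$ be a density matrix and let $\psi_{kl}^{ss'}$ be the restriction of $\gamma^{1/2}(\cdot,s;\cdot,s')$ to $\Omega_k\times\Omega_l$. Then
$$\mathcal E^{\mathrm M}[\gamma]\geq\mu N-\sum_{k=1}^mn_kt_k-\frac\lambda2\cD(\sigma,\sigma)+\frac12\sum_{s,s'}\sum_{k,l=0}^m\cQ_{kl}\big[\psi_{kl}^{ss'}\big].$$
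\end{lemma}

\begin{proof}
The kernel of $\gamma^{1/2}$ is hermitian and belongs to $H^1(\R^6)$. We express one-body traces against $\gamma=\gamma^{1/2}\gamma^{1/2}$ as integrals of this kernel, symmetrize in $x$ and $y$, and split the domain of integration. This gives the identity
\begin{multline*}
\frac12\sum_{s,s'}\sum_{k,l=0}^m\cQ_{kl}\big[\psi_{kl}^{ss'}\big]=\mathcal E^{\mathrm M}[\gamma]-\frac\lambda2\cD(\rho_\gamma,\rho_\gamma)+\lambda\cD(\sigma,\rho_\gamma)\\-\mu N+\sum_{k=1}^mt_k\Tr(p_k\gamma),
\end{multline*}
where the trace includes the spin. Since $\cD(\rho_\gamma-\sigma,\rho_\gamma-\sigma)\geq0$, the two Coulomb terms on the right add up to at most $\frac\lambda2\cD(\sigma,\sigma)$. Finally, $\gamma\leq1$ and there are two spin states, so that $\Tr(p_k\gamma)\leq2$. By the assumption on $t_m$, this implies $t_k\Tr(p_k\gamma)\leq n_kt_k$ for every $k$.
\end{proof}

The terms with $k\neq l$ are the only ones in which two boxes still communicate. The next lemma disposes of them at no cost.

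\begin{lemma}[\textbf{Removing the other boxes}]\mbox{}\label{lem:remove}\\
Let $0\leq k,l\leq m$. If $\cQ_{kk}\geq0$ and $\cQ_{ll}\geq0$, then $\cQ_{kl}\geq0$.
\end{lemma}

\begin{proof}
Let $\psi=\sum_n\alpha_nf_n\otimes g_n$ be the Schmidt decomposition of $\psi\in H^1(\Omega_k\times\Omega_l)$, with $\alpha_n>0$ and orthonormal systems $(f_n)$, $(g_n)$. The series converges in $H^1$, because $\norm{\nabla_x\psi}^2=\sum_n\alpha_n^2\norm{\n\!\nabla f_n}^2$ and likewise in $y$. We may thus assume that it is finite. Set
$$\psi'=\sum_n\alpha_nf_n\otimes\overline{f_n},\qquad\psi''=\sum_n\alpha_n\overline{g_n}\otimes g_n.$$
The one-body part of $\cQ_{kl}[\psi]$ is $\sum_n\alpha_n^2(\langle f_n,A_kf_n\rangle+\langle g_n,A_lg_n\rangle)$. This is the average of the one-body parts of $\cQ_{kk}[\psi']$ and $\cQ_{ll}[\psi'']$. For the interaction, the Cauchy-Schwarz inequality for $\cD$ gives
\begin{align*}
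\iint\frac{|\psi|^2}{|x-y|}&=\sum_{n,n'}\alpha_n\alpha_{n'}\,\cD\big(f_n\overline{f_{n'}},\overline{g_n}g_{n'}\big)\\
&\leq\frac12\sum_{n,n'}\alpha_n\alpha_{n'}\left[\cD\big(f_n\overline{f_{n'}},f_n\overline{f_{n'}}\big)+\cD\big(\overline{g_n}g_{n'},\overline{g_n}g_{n'}\big)\right]\\
&=\frac12\iint\frac{|\psi'|^2}{|x-y|}+\frac12\iint\frac{|\psi''|^2}{|x-y|}.
\end{align*}
Hence $2\cQ_{kl}[\psi]\geq\cQ_{kk}[\psi']+\cQ_{ll}[\psi'']$.
\end{proof}

\subsection{The two-body problem in a box}

For $1\leq k\leq m$ we introduce the corrected levels
\begin{equation}\label{eq:eps}
\epsilon_k:=e_k+\lambda\left(\cD(\sigma,u_k^2)-\frac12J_{kk}\right)-\lambda^2\left(\Sigma_k+\frac12S_{kk}\right).
\end{equation}

\begin{lemma}[\textbf{Two-body energy}]\mbox{}\label{lem:twobody}\\
Let $1\leq k\leq m$ and $0\leq t_k\leq1/20$. If $\lambda\Lambda$ is small enough, then
$$\cQ_{kk}\geq2(\epsilon_k+t_k-\mu)-C\lambda^2\Lambda^2(t_k+\lambda\Lambda).$$
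\end{lemma}

\begin{proof}
The form $\cQ_{kk}$ is that of the operator $2(e_k+t_k-\mu)+A+\lambda B$, where
$$A=h_{kk}-t_k(q_k\otimes1+1\otimes q_k),\qquad B=\Phi(x)+\Phi(y)-\frac1{|x-y|}.$$
By (B1) we have $q_k\leq10(h_k-e_k)$, and so
\begin{equation}\label{eq:compare}
(1-10t_k)\,h_{kk}\leq A\leq h_{kk}.
\end{equation}
Thus $A$ has the ground state $\psi=u_k\otimes u_k$, with energy zero and a gap of at least $1/20$. By (B2) and~\eqref{eq:apriori}, $\norm{Bf}\leq C\Lambda\norm{(A+1)^{1/2}f}$, and Lemma~\ref{lem:pert} applies.

The first-order coefficient is $\langle\psi,B\psi\rangle=2\cD(\sigma,u_k^2)-J_{kk}$. The part of $B\psi$ orthogonal to $\psi$ is
$$(q_kF_ku_k)\otimes u_k+u_k\otimes(q_kF_ku_k)-(q_k\otimes q_k)\frac{u_k\otimes u_k}{|x-y|}.$$
These three vectors lie in mutually orthogonal subspaces which are invariant under $h_{kk}$. By~\eqref{eq:compare} the second-order coefficient is therefore at most
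$$(1+20t_k)(2\Sigma_k+S_{kk})\leq2\Sigma_k+S_{kk}+Ct_k\Lambda^2.$$
Comparing with~\eqref{eq:eps} gives the result.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:apriori} we have $|\epsilon_k-e_k|\leq C\lambda\Lambda$. We choose
$$\bar\epsilon=\max_{1\leq k\leq m}\epsilon_k,\qquad t_k=\bar\epsilon-\epsilon_k,\qquad\mu=\bar\epsilon-\eta,\qquad\eta=C_1\lambda^2\Lambda^2(\tau+\lambda\Lambda).$$
Then $0\leq t_k\leq C(\tau+\lambda\Lambda)$. If $N$ is odd and $c_0$ is small,~\eqref{eq:order} shows that the maximum is attained at $k=m$, so that $t_m=0$.

For $C_1$ large enough and $c_0$ small enough, Lemma~\ref{lem:twobody} gives $\cQ_{kk}\geq0$ for $1\leq k\leq m$. In the exterior region we have $h_0-e_m\geq1/10$, $\Phi\geq0$ and $|\mu-e_m|\leq C(\tau+\lambda\Lambda)$. Hence $A_0\geq\frac12(h_0-e_m)$. On the other hand (B2) gives, for each $y$,
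$$\frac1{|x-y|}\leq\frac\Lambda2+\frac1{2\Lambda|x-y|^2}\leq C\Lambda(h_0-e_m)$$
as forms in the variable $x\in\Omega_0$. It follows that $\cQ_{00}\geq0$ as well.

By Lemma~\ref{lem:remove} all the forms $\cQ_{kl}$ are non-negative, and Lemma~\ref{lem:split} yields
$$\EM\geq\sum_{k=1}^mn_k\epsilon_k-\frac\lambda2\cD(\sigma,\sigma)-N\eta.$$
We insert~\eqref{eq:eps}. Since $\sum_kn_k\cD(\sigma,u_k^2)=\cD(\sigma,\sigma)$, the coefficient of $\lambda$ is
$$\frac12\cD(\sigma,\sigma)-\frac12\sum_kn_kJ_{kk}=\sum_{i<j}J_{k(i)k(j)},$$
and the theorem follows from the definition~\eqref{eq:star} of $E_\star$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Our trial states are Neumann ground states, cut off near the walls. The cost of the cut-off is controlled by an estimate of Agmon type~\cite{Agmon-82}.

\begin{lemma}[\textbf{Cutting off at the walls}]\mbox{}\label{lem:cut}\\
Assume \textup{(B1)}, \textup{(B3)} and that $\zeta$ is small enough. Let $I\subset\{1,\ldots,N\}$, and let $\mathcal W\geq0$ be a multiplication operator on $\prod_{i\in I}\Omega_{k(i)}$ which is form-bounded on $H^1$. Suppose that $\Psi$ is a normalized ground state of $H=\sum_{i\in I}h_{k(i)}+\mathcal W$, with energy $E\leq\sum_{i\in I}e_{k(i)}+1/40$. Then there is a normalized $\widetilde\Psi\in H^1$, vanishing near the boundary, with
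$$|\widetilde\Psi|\leq2|\Psi|,\qquad\|\widetilde\Psi-\Psi\|^2\leq C\zeta,\qquad\langle\widetilde\Psi,H\widetilde\Psi\rangle\leq E+C\zeta.$$
\end{lemma}

\begin{proof}
For any real, bounded Lipschitz function $g$, the eigenvalue equation gives
\begin{equation}\label{eq:ims}
\langle g\Psi,(H-E)g\Psi\rangle=\int|\nabla g|^2|\Psi|^2.
\end{equation}
Let $d_i=\dist(x_i,\partial\Omega_{k(i)})$ and take $g=\exp\big(\frac12\sqrt b\,(\ell-d_i)_+\big)-1$. We use (B3) in the variable $x_i$, the bound $h_k\geq e_k$ in the other variables, and $\mathcal W\geq0$. Since $1/40\leq b/4$, the left side of~\eqref{eq:ims} is at least $\frac34b\norm{g\Psi}^2$. Since $|\nabla g|^2\leq\frac b2(g^2+1)$, we deduce that $\norm{g\Psi}^2\leq2$. Consequently
$$\int_{d_i<\ell/2}|\Psi|^2\leq6\,e^{-\ell\sqrt b/2}.$$
Now let $\Xi=\prod_{i\in I}\min\{1,(4d_i/\ell-1)_+\}$ and $\widetilde\Psi=\Xi\Psi/\norm{\Xi\Psi}$. The three claims follow from the last bound and from~\eqref{eq:ims} with $g=\Xi$.
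\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]\mbox{}

\noindent\textbf{Step 1, the Schr\"odinger energy.} On $\prod_{i=1}^N\Omega_{k(i)}$, without imposing any symmetry, consider
$$A=\sum_{i=1}^N(h_{k(i)}-e_{k(i)}),\qquad B=\sum_{i<j}\frac1{|x_i-x_j|},\qquad\psi=\bigotimes_{i=1}^Nu_{k(i)}.$$
By (B1) and (B2), Lemma~\ref{lem:pert} applies with $\beta=C\Lambda$. We decompose $B\psi$ according to the set of variables on which the projection $q$ acts rather than $p$. Sets with more than two elements do not contribute. The set $\{i\}$ contributes $q_{k(i)}F_{k(i)}u_{k(i)}$ in the variable $x_i$. The set $\{i,j\}$ contributes the vector appearing in~\eqref{eq:S} in the variables $x_i,x_j$. The corresponding subspaces are orthogonal and invariant under $A$. Hence $\sum_ih_{k(i)}+\lambda B$ has a ground state $\Psi$ of energy
$$E_\star-\lambda^2\sum_{i<j}S_{k(i)k(j)}+O(\lambda^3\Lambda^3).$$
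We extend the function $\widetilde\Psi$ of Lemma~\ref{lem:cut} by zero. We give spin up to the electrons with odd label and spin down to the others, and we antisymmetrize. No two labels share both a box and a spin, so the $N!$ terms have disjoint supports in the space-spin variables. The Hamiltonian~\eqref{eq:ham} is local and does not act on spins. The antisymmetrized state, once normalized, thus has the same energy as $\widetilde\Psi$. This proves~\eqref{eq:upS}.

\medskip
\noindent\textbf{Step 2, the Hartree-Fock energy.} Apply Lemmas~\ref{lem:pert} and~\ref{lem:cut} to the one-body operator $h_k+\lambda F_k$. We obtain real normalized functions $v_k$, vanishing near $\partial\Omega_k$, with
\begin{gather*}
\langle v_k,(h_k+\lambda F_k)v_k\rangle\leq e_k+\lambda\langle u_k,F_ku_k\rangle-\lambda^2\Sigma_k+C(\lambda^3\Lambda^3+\zeta),\\
\norm{v_k-u_k}^2\leq C(\lambda^2\Lambda^2+\zeta).
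\end{gather*}
Form the Slater determinant of the orbitals $v_{k(i)}$, with spins as in Step~1. Orbitals with the same spin have disjoint supports, so there is no exchange term. With $\delta_k=v_k^2-u_k^2$, its energy equals
$$\sum_{i=1}^N\langle v_{k(i)},(h_{k(i)}+\lambda F_{k(i)})v_{k(i)}\rangle-\lambda\sum_{i<j}J_{k(i)k(j)}+\lambda\sum_{i<j}\cD(\delta_{k(i)},\delta_{k(j)}).$$
We have $\norm{\delta_k}_{L^1}\leq2\norm{v_k-u_k}$. By (B2) and the Cauchy-Schwarz inequality, also $\norm{\delta_k*|\cdot|^{-1}}_{L^\infty}\leq C\Lambda\norm{v_k-u_k}$. The last sum therefore contributes at most $C\lambda\Lambda(\lambda^2\Lambda^2+\zeta)$. Since $\sum_i\langle u_{k(i)},F_{k(i)}u_{k(i)}\rangle=2\sum_{i<j}J_{k(i)k(j)}$, we arrive at~\eqref{eq:upHF}.
\end{proof}

\section{Wires made of protons}\label{sec:wires}

It remains to prove Proposition~\ref{pro:wires}. Potentials generated by nuclei are subharmonic, which restricts the wells one can build. We get around this by placing the wires in a plane and confining strongly in the normal direction. Throughout, $w=K^{-1/50}$ is small and
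$$\theta:=\log(1/w),\qquad D:=w\theta,\qquad L:=w^{-2}.$$

\subsection{A continuous nuclear charge}

Let $G(s)=\sin^2(\pi s)$ for $\frac12\leq s\leq m+\frac12$, and $G(s)=1$ otherwise. This function is $C^1$, with $G''\geq-2\pi^2$. Hence
$$U(x):=x_1^2+\frac{D^2}{\pi^2w^4}\,G\left(\frac{x_2}D\right)+w^3\,\frac{(x_2)_+}D+\frac{x_3^2}{w^4}$$
is non-negative and subharmonic. The boxes are $\Omega_k=(-L,L)\times\omega_k$, with cross-sections
$$\omega_k:=\left(\left(k-\tfrac12\right)D,\left(k+\tfrac12\right)D\right)\times\left(-\tfrac D2,\tfrac D2\right),\qquad1\leq k\leq m.$$
We let $\Omega_0$ be the complement of the union of their closures.

To turn $U$ into a Coulomb potential, let $M=1+\max_{|x|\leq4L}U\leq Cw^{-8}$ and $\Gamma(x)=2M(1-2L/|x|)$. Define
$$V^\circ:=\max\{U,\Gamma\}\ \mbox{ for }|x|\leq4L,\qquad V^\circ:=\Gamma\ \mbox{ for }|x|>4L.$$
We have $V^\circ=U$ on $B(0,2L)$, which contains the boxes, and $V^\circ=\Gamma$ near the sphere $|x|=4L$. Thus $V^\circ$ is non-negative, bounded, continuous and subharmonic. The measure $\nu=\Delta V^\circ/4\pi$ is positive and supported in $\{|x|\leq 4L\}$. It has no atoms, because $V^\circ$ is bounded. By Liouville's theorem,
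\begin{equation}\label{eq:nu}
V^\circ=2M-\nu*|\cdot|^{-1},\qquad1\leq\nu(\R^3)=4ML\leq Cw^{-10}.
\end{equation}
We mark with a circle all objects associated with $V^\circ$. On $\Omega_0$, and at all points of a box within distance $D/4$ of its boundary,
\begin{equation}\label{eq:barrier}
V^\circ\geq c\,\theta^2w^{-2}.
\end{equation}

In the boxes the variables separate:
$$h_k^\circ=a\otimes1+1\otimes T_k.$$
Here $a=-\partial^2+x_1^2$ on $(-L,L)$ and $T_k$ acts on $\omega_k$, both with Neumann conditions. Up to a translation, $T_k=T_1+(k-1)w^3$. After translating and dilating by $w$, the operator $w^2T_k$ lives on a square of side $\theta$ centered at the origin. Its potential converges locally uniformly to $|y|^2$, and is bounded below by $4|y|^2/\pi^2$. The low eigenvalues and eigenfunctions of $a$ and $w^2T_k$ therefore converge, as $w\to0$, to those of the harmonic oscillators in one and two dimensions. In particular, for small $w$:
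\begin{itemize}
\item The operator $a$ has a gap of at least $1$ above its ground state energy $\epsilon_a\leq2$. Its positive normalized ground state $\phi$ is even, and converges in $L^2$ to a Gaussian.
\item The operator $T_k$ has a gap of at least $w^{-2}$ above its ground state energy. We denote its positive normalized ground state by $\xi_k$.
\item We have $u_k^\circ=\phi\otimes\xi_k$ and $e_k^\circ=e_1^\circ+(k-1)w^3\leq3w^{-2}$.
\end{itemize}
By~\eqref{eq:barrier} we also have $h_0^\circ\geq e_0^\circ+1$.

\begin{lemma}[\textbf{Local uncertainty}]\mbox{}\label{lem:uncertainty}\\
For $0\leq k\leq m$, $y\in\R^3$ and $f\in H^1(\Omega_k)$,
$$\int_{\Omega_k}\frac{|f(x)|^2}{|x-y|^2}\dd x+D^{3/2}\norm f_{L^4(\Omega_k)}^2+\norm f^2\leq\frac C{w^2}\,\langle f,(h_k^\circ-e_k^\circ+1)f\rangle.$$
\end{lemma}

\begin{proof}
Each $\Omega_k$, including $\Omega_0$, can be tiled by rectangular parallelepipeds $P$ with all sides in $[D/2,D]$. Rescale $P$ to the unit cube and extend $f$ to $\R^3$. The Hardy and Sobolev inequalities then give
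$$\int_P\frac{|f|^2}{|x-y|^2}\leq C\int_P\left(|\nabla f|^2+D^{-2}|f|^2\right),\qquad\norm f_{L^4(P)}^2\leq CD^{-3/2}\norm f_{H^1(P)}^2.$$
We sum over $P$. To conclude, note that $D\geq w$ and, as $V^\circ\geq0$,
$$\norm{\nabla f}^2\leq\langle f,(h_k^\circ-e_k^\circ)f\rangle+3w^{-2}\norm f^2.\qedhere$$
\end{proof}

\subsection{The second-order coefficients}

\begin{lemma}[\textbf{All pairs of wires are equivalent}]\mbox{}\label{lem:equal}\\
There is a number $\kappa_w$, bounded above and below by universal positive constants, such that for all $1\leq k,l\leq m$
$$S_{kl}^\circ=4\theta^2\kappa_w^2\,(1+o(1))\quad\mbox{as }w\to0.$$
\end{lemma}

\begin{proof}
\textbf{Step 1, reduction to one dimension.} Let $I=(-L,L)$, and let $q$ be the projection onto the orthogonal complement of $\phi$ in $L^2(I)$. We split the range of $q_k^\circ\otimes q_l^\circ$ into two subspaces invariant under $h_{kl}^\circ$. In the first, the transverse variables of the two particles are in the states $\xi_k$ and $\xi_l$. The second is its orthogonal complement, on which $h_{kl}^\circ\geq w^{-2}$. By Lemma~\ref{lem:uncertainty}, the second subspace contributes to~\eqref{eq:S} at most
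$$w^2\norm{\,|x-y|^{-1}u_k^\circ\otimes u_l^\circ}^2\leq C.$$
The first subspace contributes $\Upsilon_{kl}^2$, where
$$\Upsilon_{kl}:=\sup_{f\in\mathcal F}\left|\iint_{I^2}f(s,t)\,v_{kl}(s-t)\,\phi(s)\phi(t)\dd s\dd t\right|$$
and
$$v_{kl}(s):=\iint\frac{\xi_k(y)^2\,\xi_l(y')^2}{\sqrt{s^2+|y-y'|^2}}\dd y\dd y'\leq\frac1{|s|}.$$
Here $\mathcal F$ is the set of $f$ in the range of $q\otimes q$ with $\langle f,(a\otimes1+1\otimes a-2\epsilon_a)f\rangle\leq1$. It is bounded in $H^1(I^2)$, uniformly in $w$.

\medskip
\noindent\textbf{Step 2, the strength of the interaction.} Let
$$\mathcal L_{kl}:=\int_{-1}^1v_{kl}=2\iint\xi_k(y)^2\,\xi_l(y')^2\arsinh\left(\frac1{|y-y'|}\right)\dd y\dd y'.$$
In this integral $|y-y'|\leq(m+1)D$, so that $\mathcal L_{kl}\geq2\theta-C\log\theta$. For an upper bound, note that $\xi_k$ is a product of two normalized functions of one variable. They live on intervals of length $D\geq w$, and their derivatives have $L^2$ norm at most $C/w$. Hence $\xi_k^2\leq Cw^{-2}$. Using $\arsinh(1/t)\leq C+\theta+\log_+(w/t)$ we get $\mathcal L_{kl}\leq2\theta+C$. Altogether,
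\begin{equation}\label{eq:strength}
\mathcal L_{kl}=2\theta+O(\log\theta).
\end{equation}

\medskip
\noindent\textbf{Step 3, the contact limit.} Let $g\in H^1(I)$ and $t\in I$. Where $|s-t|<1$ we use $|g(s)-g(t)|\leq|s-t|^{1/2}\norm{g'}$, and elsewhere the Cauchy-Schwarz inequality. Together with $v_{kl}(s)\leq1/|s|$ this gives
$$\left|\int_Iv_{kl}(s-t)g(s)\dd s-\mathcal L_{kl}\,g(t)\right|\leq C\norm g_{H^1}+\mathcal L_{kl}\,|g(t)|\,\mathbf 1_{\{|t|>L-1\}}.$$
We apply this to $g=f(\cdot,t)\phi$, for which $\norm g_{L^\infty}\leq C\norm g_{H^1}\leq C\norm{f(\cdot,t)}_{H^1}$. We then multiply by $\phi(t)$ and integrate over $t$. Since $\int t^2\phi^2\leq2$, the $L^2$ norm of $\phi$ on $\{|t|>L-1\}$ is at most $C/L$. We obtain
\begin{equation}\label{eq:contact}
|\Upsilon_{kl}-\mathcal L_{kl}\,\kappa_w|\leq C,\qquad\kappa_w:=\sup_{f\in\mathcal F}\left|\int_If(t,t)\,\phi(t)^2\dd t\right|.
\end{equation}
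The number $\kappa_w$ depends neither on $k,l$ nor on $N$. It is bounded above, because $|f(t,t)|\leq C\norm{f(\cdot,t)}_{H^1}$ and $\phi$ is bounded.

For a lower bound take $f(s,t)=\frac12s\phi(s)\,t\phi(t)$. The function $t\phi$ is orthogonal to $\phi$ by parity. It satisfies $\langle t\phi,(a-\epsilon_a)t\phi\rangle=1$ and $\norm{t\phi}^2\leq2$. Hence $f\in\mathcal F$ and $\kappa_w\geq\frac12\int t^2\phi^4$. This stays away from zero since $\phi$ converges to a Gaussian. The lemma now follows from Step~1,~\eqref{eq:strength} and~\eqref{eq:contact}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{pro:wires}]
Let $\lambda=\nu(\R^3)/K$. By~\eqref{eq:nu}, $w^{50}\leq\lambda\leq Cw^{40}$. Draw $R_1,\ldots,R_K$ independently with law $\nu/\nu(\R^3)$. They are almost surely distinct. Set
$$V(x)=2M-\lambda\sum_{j=1}^K\frac1{|x-R_j|},\qquad Y=V-V^\circ.$$
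For almost every $x$, the random variable $Y(x)$ has mean zero and variance at most $\lambda\int|x-y|^{-2}\dd\nu(y)$. Therefore
$$\mathbb E\norm Y_{L^2(B(0,6L))}^2\leq C\lambda\,\nu(\R^3)\,L\leq Cw^{28}.$$
We fix distinct points for which $\norm Y_{L^2(B(0,6L))}\leq Cw^{14}$. The function $Y$ is harmonic for $|x|>4L$ and tends to zero at infinity. By the mean value property and the maximum principle, $|Y(x)|\leq Cw^{14}$ for $|x|\geq5L$. H\"older's inequality and Lemma~\ref{lem:uncertainty} now give, for small $w$,
\begin{equation}\label{eq:small}
\pm Y\leq w^{10}\,(h_k^\circ-e_k^\circ+1)\quad\mbox{on }H^1(\Omega_k),\qquad0\leq k\leq m.
\end{equation}

By~\eqref{eq:small} and Lemmas~\ref{lem:uncertainty} and~\ref{lem:stable}, the potential $V$ satisfies (B1) and (B2) with $\Lambda\leq C/w$, and
$$|e_k-e_k^\circ|\leq w^{10},\qquad|S_{kl}-S_{kl}^\circ|\leq Cw^3.$$
Since $e_m^\circ-e_k^\circ=(m-k)w^3$, the bounds on $e_m-e_k$ follow. By~\eqref{eq:barrier},~\eqref{eq:small} and $e_k^\circ\leq3w^{-2}$, assumption (B3) holds with $\ell=D/4$ and $b=c\,\theta^2w^{-2}$. Then $\ell\sqrt b\geq c\,\theta^2$, which gives the bound on $\zeta$. Finally, by Lemma~\ref{lem:equal} we may take $S=4\theta^2\kappa_w^2$.
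\end{proof}

\appendix

\section{Two perturbation estimates}\label{sec:app}

The two lemmas below are standard in nature. We include the proofs because the dependence of the errors on $\Lambda$ matters to us.

\begin{lemma}[\textbf{Second-order perturbation}]\mbox{}\label{lem:pert}\\
Let $A\geq0$ be self-adjoint, and let $\psi$ be a unit vector with $A\psi=0$. Assume that the restriction $A_\perp$ of $A$ to the orthogonal complement of $\psi$ satisfies $A_\perp\geq1/20$. Let $B$ be symmetric with $\norm{Bf}\leq\beta\norm{(A+1)^{1/2}f}$. There are universal $c,C>0$ such that, if $\lambda\beta\leq c$, the bottom of the spectrum of $A+\lambda B$ is a simple eigenvalue $E$ with
$$\left|E-\lambda\langle\psi,B\psi\rangle+\lambda^2\big\|A_\perp^{-1/2}P_\perp B\psi\big\|^2\right|\leq C\lambda^3\beta^3.$$
Here $P_\perp=1-|\psi\rangle\langle\psi|$. A normalized eigenvector lies within $C\lambda\beta$ of $\psi$.
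\end{lemma}

\begin{proof}
On the range of $P_\perp$ we have $\pm P_\perp BP_\perp\leq C\beta A_\perp$. For $|E|\leq2\lambda\beta$, the compression $H(E)$ of $A+\lambda B-E$ to this range thus satisfies
\begin{equation}\label{eq:schur}
(1-C\lambda\beta)A_\perp\leq H(E)\leq(1+C\lambda\beta)A_\perp.
\end{equation}
Consider the Schur complement equation
$$E=\lambda\langle\psi,B\psi\rangle-\lambda^2\langle P_\perp B\psi,H(E)^{-1}P_\perp B\psi\rangle.$$
Since $\norm{B\psi}\leq\beta$, its right side maps $[-2\lambda\beta,2\lambda\beta]$ continuously into itself. There is therefore a solution $E$ in this interval. It is an eigenvalue of $A+\lambda B$, with eigenvector $\psi-\lambda H(E)^{-1}P_\perp B\psi$. By~\eqref{eq:schur} and the min-max principle it is simple, and the rest of the spectrum lies above $1/40$. The two estimates follow from~\eqref{eq:schur}.
\end{proof}

\begin{lemma}[\textbf{Stability of the coefficients}]\mbox{}\label{lem:stable}\\
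Suppose that $V^\circ$ satisfies \textup{(B1)} with $1$ in place of $1/10$, and \textup{(B2)} with the constant $\Lambda$. Let $V=V^\circ+Y$, where $\pm Y\leq\epsilon(h_k^\circ-e_k^\circ+1)$ for $0\leq k\leq m$. If $\epsilon$ is small enough, then $V$ satisfies \textup{(B1)}, and \textup{(B2)} with the constant $2\Lambda$. Moreover
$$|e_k-e_k^\circ|\leq\epsilon,\qquad|S_{kl}-S_{kl}^\circ|\leq C\sqrt\epsilon\,\Lambda^2.$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:forms}
(1-\epsilon)(h_k^\circ-e_k^\circ+1)\leq h_k-e_k^\circ+1\leq(1+\epsilon)(h_k^\circ-e_k^\circ+1).
\end{equation}
With the min-max principle this gives (B1), (B2) and the bound on $e_k-e_k^\circ$. It also gives $\langle u_k,(h_k^\circ-e_k^\circ)u_k\rangle\leq C\epsilon$. Hence, for a suitable choice of sign,
$$\norm{u_k-u_k^\circ}+\norm{p_k-p_k^\circ}\leq C\sqrt\epsilon.$$
Write $\widetilde h_k=h_k-e_k+p_k\geq1/10$ and $\Theta_{kl}=|x-y|^{-1}u_k\otimes u_l$. Then
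$$S_{kl}=\left\langle\Theta_{kl},(q_k\otimes q_l)\big(\widetilde h_k\otimes1+1\otimes\widetilde h_l\big)^{-1}\Theta_{kl}\right\rangle.$$
By~\eqref{eq:forms}, $\pm(\widetilde h_k-\widetilde h_k^\circ)\leq C\sqrt\epsilon\,\widetilde h_k^\circ$. The bounded operator in the last formula therefore differs from its counterpart for $V^\circ$ by at most $C\sqrt\epsilon$ in norm. We exchange the two factors of $\Theta_{kl}$ for $u_k^\circ$ and $u_l^\circ$ one at a time, each time using (B2) in the other variable. This gives $\norm{\Theta_{kl}}\leq C\Lambda$ and $\norm{\Theta_{kl}-\Theta_{kl}^\circ}\leq C\sqrt\epsilon\,\Lambda$, and the bound on $S_{kl}-S_{kl}^\circ$ follows.
\end{proof}

\end{document}
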